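\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Tor}{\mathsf{Tor}}
\DeclareMathOperator{\RHom}{\mathbf{R}\mathsf{Hom}}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\DeclareMathOperator{\Supp}{\mathsf{Supp}}
\DeclareMathOperator{\Add}{\mathsf{Add}}
\DeclareMathOperator{\pd}{\mathsf{pd}}
\newcommand{\height}{\mathsf{height}}
\newcommand{\Acal}{\mathcal{A}}
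\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ef}{\mathsf{f}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\Lot}{\otimes_R^{\mathbf{L}}}
\newcommand{\SP}[1]{(\mathrm{SP}_{#1})}

\title{Enveloping tilting classes over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which tilting classes over an arbitrary commutative ring are enveloping, extending the theorem of Bazzoni and Le Gros from projective dimension one to all dimensions. Each such class is induced by the direct sum of a flat epimorphic extension of the ring and of local cohomology modules. The same method characterizes the commutative rings whose modules of projective dimension at most $n$ are of finite type, and the tilting cotorsion pairs which provide covers. The main tool is a non-noetherian form of the canonical filtration used by Hrbek and Le Gros over Cohen-Macaulay rings.
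\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Injective envelopes exist over any ring, while projective covers exist for all modules only over the perfect rings of Bass \cite{B60}. A tilting class $\Tcal$ always provides preenvelopes, but these may have no minimal versions, and it is an open problem to decide when $\Tcal$ is enveloping, see \cite[\S 13.5]{GT12} and \cite{BLG22}. Bazzoni \cite{Baz10} showed that the divisible modules over a domain form an enveloping class exactly when all proper quotients of the domain are perfect. Bazzoni and Le Gros \cite{BLG22} then settled the case of $1$-tilting classes over a commutative ring $R$: The associated Gabriel topology has to come from a flat ring epimorphism, and $R/I$ has to be perfect for each of its ideals $I$.

In higher projective dimension, the closest result we know is due to Hrbek and Le Gros \cite{HLG23}. Over a Cohen-Macaulay ring of finite Krull dimension, the minimal tilting class is induced by the module $\bigoplus_\pp H_\pp^{\height(\pp)}(R_\pp)$ of \cite{HNS}. Extending the canonical filtrations of Enochs and Huang \cite{EH11}, they cut modules into local cohomology pieces, one for each prime, and deduced that this class is enveloping.

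We use their idea to solve the problem for all tilting classes over all commutative rings. By \cite{AHPST14,HS20}, such a class is encoded by a characteristic function $\ef\colon \Spec R\to\{0,\dots,n\}$, and our answer is given in terms of the slices $Z_i=\ef^{-1}(i)$. We call $Z_i$ \emph{perfect} if, whenever $I$ is a finitely generated ideal with $\ef\geq i$ on $V(I)$, the set $V(I)\cap Z_i$ is finite and $(R/I)_\pp$ is a perfect ring for each of its points $\pp$. We call $Z_0$ \emph{affine} if it is the spectrum of $Q$ for an injective flat ring epimorphism $R\to Q$.

\begin{theorem}
Let $R$ be a commutative ring and $(\Acal,\Tcal)$ a tilting cotorsion pair with characteristic function $\ef$.
\begin{itemize}
\item[(i)] [Theorems~\ref{T:env} and~\ref{T:structure}] The class $\Tcal$ is enveloping if and only if $Z_0$ is affine and $Z_i$ is perfect for all $i>0$. In this case, $\Tcal$ is induced by the tilting module
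$$Q\oplus\bigoplus_{\ef(\pp)>0}H_\pp^{\ef(\pp)}(R_\pp).$$
\item[(ii)] [Corollary~\ref{C:noeth}] For $R$ noetherian, enveloping tilting classes correspond bijectively to the injective flat epimorphisms $R\to Q$ such that the rings $R_\pp$ with $\pp\in\Supp(Q/R)$ are Cohen-Macaulay of bounded dimension.
\item[(iii)] [Theorem~\ref{T:cover}] The class $\Acal$ is covering if and only if all slices are perfect. This forces $\ef=\height$.
\end{itemize}
\end{theorem}

Perfect slices also govern a second problem. Bazzoni and Herbera \cite{BH09} studied when the class $\Pcal_n$ of modules of projective dimension at most $n$ is of finite type. They obtained criteria for $n=1$, which apply for example to all domains. For commutative noetherian rings and any $n$, Hrbek and Le Gros \cite{HLG24} showed that the answer is Serre's condition $(S_n)$. We remove the noetherian hypothesis.

\begin{theorem}[Theorem~\ref{T:fintype}]
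Over a commutative ring $R$, the class $\Pcal_n$ is of finite type if and only if the total ring of fractions of $R/(x_1,\dots,x_i)$ is perfect for every regular sequence $x_1,\dots,x_i$ with $0\leq i<n$.
\end{theorem}

In \S\ref{s:prelim} we recall the classification of tilting classes and record how they behave under change of rings. The canonical filtration is constructed in \S\ref{s:slices}, where it yields the vanishing theorem on which the rest of the paper depends. Enveloping classes are characterized in \S\ref{s:env}, and the finite type of $\Pcal_n$ in \S\ref{s:fintype}. The short \S\ref{s:cover} deals with covers. Non-commutative rings are not treated.

\section{Preliminaries}\label{s:prelim}
Throughout, $R$ is a commutative ring, not necessarily noetherian, and $R$-algebras are commutative. We write $\D(R)$ for the derived category of cochain complexes, $\inf X$ and $\sup X$ for the cohomological bounds of $X\in\D(R)$, and $\D^{\geq m}$, $\D^{\leq m}$ for the subcategories given by $\inf X\geq m$ and $\sup X\leq m$. The support of $X$ is $\Supp X=\{\pp\mid X_\pp\neq0\}$, and $k(\pp)$ is the residue field at $\pp$. A module is \emph{filtered} by a class if it is a transfinite extension of modules from that class. A regular sequence is allowed to be empty or to generate the unit ideal.

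Let $\Pcal_n$ and $\Fcal_n$ be the classes of modules of projective and flat dimension at most $n$, and let $\Fcal=\bigcup_n\Fcal_n$. The class $\Pcal_n^f$ consists of the modules with a resolution of length $n$ by finitely generated projectives.

\subsection{}\label{ss:perfect}
By \cite{B60}, the following conditions on a commutative ring are equivalent and define the \emph{perfect} rings: all modules have projective covers; flat modules are projective; principal ideals satisfy the descending chain condition. Perfect rings are the finite products of local perfect rings, and they have Krull dimension at most zero. A local ring is perfect if and only if it is filtered, as a module, by its residue field, and then so is every module over it.

Given $s_1,s_2,\ldots\in R$, the \emph{Bass module} $F=\varinjlim(R\xrightarrow{s_1}R\xrightarrow{s_2}\cdots)$ is flat and belongs to $\Pcal_1$. If $C$ is an $R$-algebra and $C\otimes_RF$ is projective over $C$, then the chain of ideals $s_1\cdots s_kC$ is stationary \cite[Lemma 1.3]{B60}.

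\subsection{}\label{ss:env}
For a class $\Ccal$ of modules, $\Ccal^{\perp_1}$ and $\Ccal^\perp$ denote its right orthogonals with respect to $\Ext^1_R$ and to all $\Ext_R^{>0}$; left orthogonals are written similarly. A map $u\colon M\to B$ with $B\in\Ccal$ is a \emph{$\Ccal$-preenvelope} if each map from $M$ to a module in $\Ccal$ factors through $u$. It is an \emph{envelope} if, in addition, each $g\in\End_R(B)$ with $gu=u$ is invertible. The class is \emph{enveloping} if all modules have envelopes, and \emph{covering} classes are defined dually. An envelope is a direct summand of any preenvelope of the same module.

We need the following theorem of Enochs and Xu, see \cite[\S 2.2]{Xu96} or \cite[Theorem 5.27]{GT12}. Let $\Ccal$ be closed under extensions and direct limits. If there is an exact sequence $0\to M\to B\to A\to0$ with $B\in\Ccal^{\perp_1}$ and $A\in\Ccal$, then $M$ has a $\Ccal^{\perp_1}$-envelope.

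\subsection{}\label{ss:tilting}
A module $T\in\Pcal_n$ is \emph{$n$-tilting} if $\Add(T)\subseteq T^\perp$ and $R$ has a finite coresolution by modules from $\Add(T)$, the class of summands of direct sums of copies of $T$. It induces the \emph{tilting class} $\Tcal=T^\perp$ and the cotorsion pair $(\Acal,\Tcal)$, where $\Acal={}^{\perp_1}\Tcal={}^\perp\Tcal\subseteq\Pcal_n$. The next facts can be found in \cite[\S\S 5, 6, 13]{GT12}. The class $\Tcal$ consists of the modules with an $\Add(T)$-resolution, and is closed under direct sums. The class $\Acal$ is closed under filtrations. Each module $M$ fits into an exact sequence
\begin{equation}\label{E:special}
0\to M\to B\to A\to0,\qquad B\in\Tcal,\ A\in\Acal,
\end{equation}
and every $\Tcal$-envelope is of this form by Wakamatsu's lemma.

The class $(\Pcal_n^f)^\perp$ is $n$-tilting, and its left orthogonal consists of the direct summands of $\Pcal_n^f$-filtered modules. If this left orthogonal is all of $\Pcal_n$, then $\Pcal_n$ is said to be \emph{of finite type}.

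\subsection{}\label{ss:thomason}
A set $W\subseteq\Spec R$ is \emph{Thomason} if $W=\bigcup_\lambda V(I_\lambda)$ with all $I_\lambda$ finitely generated. Let $\Gcal(W)$ be the set of finitely generated ideals $I$ with $V(I)\subseteq W$. Compactness of the constructible topology shows that $V(\fa)\setminus W$ is quasi-compact for every ideal $\fa$. It also shows that if $V(\fa)\subseteq W$, then finitely many $V(I_\lambda)$ cover $V(\fa)$, and $\fa$ contains a member of $\Gcal(W)$. Thus a module supported in $W$ is a directed union of submodules annihilated by members of $\Gcal(W)$.

For a sequence $\xx=x_1,\dots,x_r$, let $K(\xx)$ be the Koszul complex placed in degrees $-r,\dots,0$, and put $K^*(\xx)=\Hom_R(K(\xx),R)$. Let $\check C(\xx)=\bigotimes_j(R\to R[x_j^{-1}])$ be the \v{C}ech complex. The $K(\xx)$ with $V(\xx)\subseteq W$ generate a localizing subcategory of $\D(R)$, whose localization triangle we write as $\RG_WX\to X\to L_WX\xrightarrow{+}$. We use these standard properties, cf.\ \cite{DG02,BF11}:
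\begin{enumerate}
\item[(L1)] $\RG_WX\cong\RG_WR\Lot X$, and $\RG_W$ commutes with derived base change when $W$ is replaced by its preimage. In particular, $\Supp\RG_WX\subseteq W$.
\item[(L2)] $\RG_{V(\xx)}R\cong\check C(\xx)$ and $H^j\RG_WX\cong\varinjlim_{I\in\Gcal(W)}H^j\RG_{V(I)}X$. Hence $\inf\RG_WX\geq\inf X$. For a module $N$, the module $H^0\RG_WN$ is the largest submodule supported in $W$, and $L_WN\in\D^{\geq0}$.
\item[(L3)] If $\inf X>-\infty$ and $\Supp X\subseteq W$, then $\RG_WX\cong X$.
\item[(L4)] If $R/I\Lot Y=0$ for all $I\in\Gcal(W)$, then $\RG_WY=0$. If $\RG_WY=0$, then $\RHom_R(\RG_WX,Y)=0$ for all $X$.
\end{enumerate}

\subsection{}\label{ss:class}
Given $\ef\colon\Spec R\to\{0,\dots,n\}$, put $W_i=\{\pp\mid\ef(\pp)\geq i\}$ and $Z_i=W_i\setminus W_{i+1}$. The function $\ef$ is \emph{characteristic} if each $W_i$ is Thomason and $K^*(\xx)\in\D^{\geq i}$ whenever $V(\xx)\subseteq W_i$. It suffices to test this on a family of sequences whose zero sets cover $W_i$, and one may replace $K^*(\xx)$ by $\check C(\xx)$, see \cite[Theorem 3.14, Lemma 7.4]{HS20}. We abbreviate $\Gcal_i=\Gcal(W_i)$ and $\RG_i=\RG_{W_i}$, so that
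\begin{equation}\label{E:grade}
\RG_iR\in\D^{\geq i}.
\end{equation}
Hrbek and \v{S}\v{t}ov\'i\v{c}ek \cite[Theorem 6.2]{HS20} proved that these functions correspond bijectively to the $n$-tilting classes, by the rule
\begin{equation}\label{E:class}
\Tcal=\{M\mid R/I\Lot M\in\D^{\leq-i}\text{ for all }i>0\text{ and }I\in\Gcal_i\}.
\end{equation}
Unless stated otherwise, $\ef\leq n$ is a fixed characteristic function and $(\Acal,\Tcal)$ is its cotorsion pair.

\begin{lemma}\label{L:test}
Let $V(\xx)\subseteq W_i$, and let $N$ be a module supported in $W_i$.
\begin{enumerate}
\item[(i)] For $B\in\Tcal$, both $N\Lot B$ and $K(\xx)\otimes_RB$ lie in $\D^{\leq-i}$.
\item[(ii)] There is $G\in\Acal\cap\Pcal_i$ such that $C[i]$ is a direct summand of $C\Lot G$ in $\D(C)$ for every $R/(\xx)$-algebra $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$: If $IN=0$ with $I\in\Gcal_i$, use $N\Lot B\cong N\otimes^{\mathbf L}_{R/I}(R/I\Lot B)$. The general case follows by taking directed unions. Then apply this to the cohomology modules of $K(\xx)$.

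$(ii)$: The part of $K^*(\xx)$ in degrees $0,\dots,i$ is a free resolution of its last cokernel $G$. For $j>0$ and $B\in\Tcal$ we get $\Ext^j_R(G,B)\cong H^{j-i}(K(\xx)\otimes_RB)=0$. The resolution has leftmost term $R$, and $C\otimes_R-$ kills its differentials.
\end{proof}

\begin{lemma}\label{L:lift}
Let $A\in\Acal$, $B\in\Tcal$, and let $\fa$ be any ideal. Then the natural map $\Hom_R(A,B)\to\Hom_{\D(R)}(A,R/\fa\Lot B)$ is surjective.
\end{lemma}
\begin{proof}
The object $\fa\Lot B$ is represented by a complex of direct sums of copies of $B$ in non-positive degrees. Its terms lie in $A^\perp$ and $\pd_RA<\infty$, so a brutal truncation shows that $\Hom_{\D(R)}(A,(\fa\Lot B)[1])=0$.
\end{proof}

\subsection{}\label{ss:level}
Say that an $R$-algebra $C$ has \emph{level $i$} if $IC=0$ for some $I\in\Gcal_i$ and $JC=C$ for all $J\in\Gcal_{i+1}$. For $I\in\Gcal_i$ and $Z=V(I)\cap Z_i$, the algebras $(R/I)_\pp$ with $\pp\in Z$ have level $i$. So does $\prod_{\qq\in Z}k(\qq)$, because the ideals $J$ are finitely generated.

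\begin{lemma}\label{L:level}
Let $C$ be an algebra of level $i$.
\begin{enumerate}
\item[(i)] Any $i$-th cosyzygy over $R$ of a $C$-module belongs to $\Tcal$.
\item[(ii)] If $A\in\Acal$, then $\pd_C(C\Lot A)\leq i$.
\item[(iii)] If $A\in\Acal\cap\Tcal$, then $C\Lot A\cong P[i]$ for a projective $C$-module $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N$ be a $C$-module and $J\in\Gcal_j$. If $j>i$, then $R/J\Lot N=0$, as its cohomology consists of $C$-modules annihilated by $J$. Thus $R/J\Lot N[i]\in\D^{\leq-j}$ for every $j$. An $i$-th cosyzygy of $N$ is an iterated extension in $\D(R)$ of $N[i]$ and of objects $E[m]$ with $E$ injective and $m\geq0$. Since injectives lie in $\Tcal$, claim $(i)$ follows from \eqref{E:class}. Consequently $\RHom_C(C\Lot A,N)\cong\RHom_R(A,N)$ lies in $\D^{\leq i}$, which is $(ii)$. In $(iii)$ we also have $C\Lot A\in\D^{\leq-i}$ by Lemma~\ref{L:test}.
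\end{proof}

\section{Tilting classes with perfect slices}\label{s:slices}
This section isolates the conditions under which the local cohomology argument of \cite{HLG23} can be carried out over an arbitrary commutative ring.

\begin{dfn}
The slice $Z_i$ is \emph{perfect} if, for each $I\in\Gcal_i$, the set $V(I)\cap Z_i$ is finite and $(R/I)_\pp$ is perfect for all $\pp$ in this set. The slice $Z_0$ is \emph{affine} if there is an injective flat ring epimorphism $R\to Q$ with $\Supp(Q/R)=W_1$.
\end{dfn}

Over a noetherian ring, $Z_i$ is perfect exactly when its primes are pairwise incomparable, which is the slice condition of \cite{HNS}.

Suppose that $Z_0$ is affine. If a prime of $Q$ lies over $\pp$, then $R_\pp\to Q_\pp$ is a faithfully flat epimorphism, hence an isomorphism. So $Z_0$ is the image of $\Spec Q$, and $Q$ has level $0$. By (L3) and (L4),
\begin{equation}\label{E:affine}
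\RG_1R\cong(Q/R)[-1]\qquad\text{and}\qquad L_{W_1}X\cong Q\otimes_RX.
\end{equation}

\subsection{Canonical filtration}\label{ss:filtration}
Let $Z_i$ be perfect and $\pp\in Z_i$. Then $\pp$ is minimal in $W_i$. Indeed, any $\qq\subseteq\pp$ in $W_i$ contains some $I\in\Gcal_i$, and $(R/I)_\pp$ has dimension zero. Adjoining to generators of such an $I$ one element of $\pp\setminus\pp'$ for each of the finitely many other points $\pp'$ of $V(I)\cap Z_i$, we obtain a finite sequence $\xx_\pp$ with
$$\pp\in V(\xx_\pp)\subseteq W_{i+1}\cup\{\pp\}.$$
Both $W_i$ and $V(\xx_\pp)$ meet $\Spec R_\pp$ in the closed point only, so we can put
$$\RG_\pp X_\pp:=(\RG_iX)_\pp\cong\check C(\xx_\pp)\otimes_RX_\pp .$$
Its cohomology modules are denoted by $H^j_\pp(X_\pp)$. By \S\ref{ss:perfect}, each $R_\pp$-module supported at the closed point of $\Spec R_\pp$ is filtered by $k(\pp)$.

\begin{prop}\label{P:filtration}
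If $Z_i$ is perfect and $\inf X>-\infty$, there is a triangle
$$\RG_{i+1}X\to\RG_iX\to\bigoplus_{\pp\in Z_i}\RG_\pp X_\pp\xrightarrow{+}.$$
In particular, $\sup\RG_{i+1}X\leq\sup\RG_iX+1$.
\end{prop}
\begin{proof}
Consider the natural maps
$$\RG_iX\longleftarrow\bigoplus_{\pp\in Z_i}\check C(\xx_\pp)\otimes_RX\longrightarrow\bigoplus_{\pp\in Z_i}\check C(\xx_\pp)\otimes_RX_\pp .$$
Localize them at $\qq\notin W_{i+1}$. If $\qq\notin W_i$, all three objects vanish. If $\qq\in Z_i$, the summands with $\pp\neq\qq$ vanish and both maps become isomorphisms. The two cones are therefore supported in $W_{i+1}$. They are bounded below, so $L_{W_{i+1}}$ inverts both maps by (L3). This functor does not change the right-hand object, by (L4). As $\RG_{i+1}\RG_i\cong\RG_{i+1}$, we get the triangle. The inequality holds because its third term is a sum of localizations of the second.
\end{proof}

\subsection{A vanishing theorem}
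Call a complex $X$ \emph{admissible} if it has bounded cohomology and $k(\pp)\Lot X\in\D^{\geq-\ef(\pp)}$ for all primes $\pp$. For $B\in\D(R)$ put
$$\Xcal_B=\{X\in\D(R)\mid\RHom_R(X,B)\in\D^{\leq0}\}.$$
This class is closed under coproducts, summands, extensions, and the shift $[-1]$.

\begin{lemma}\label{L:cech}
If $K^*(\xx)\otimes_RX\in\Xcal_B$, then $\check C(\xx)\otimes_RX\in\Xcal_B$.
\end{lemma}
\begin{proof}
Replacing the tensor factors one at a time, we may assume that $\xx$ is a single element $x$. Then $\check C(x)\otimes_RX$ is the homotopy colimit of the objects $X_m=K^*(x^m)\otimes_RX$, and the octahedral axiom provides triangles $X_m\to X_{m+1}\to X_1\xrightarrow{+}$. Hence all $X_m$ lie in $\Xcal_B$, and the maps $\Hom_{\D(R)}(X_{m+1},B)\to\Hom_{\D(R)}(X_m,B)$ are surjective. The Milnor exact sequence gives the claim.
\end{proof}

\begin{theorem}\label{T:vanishing}
Assume that the slices $Z_a,\dots,Z_b$ are perfect. Let $B$ be a complex with bounded cohomology such that $\RG_{b+1}B=0$, and such that $K(\xx)\otimes_RB\in\D^{\leq-i}$ whenever $V(\xx)\subseteq W_i$ and $a\leq i\leq b$. Then $\RG_aX\in\Xcal_B$ for every admissible complex $X$.
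\end{theorem}
Note that for $b=n$, each $B\in\Tcal$ satisfies the hypotheses by Lemma~\ref{L:test}.
\begin{proof}
We show by descending induction on $i=b+1,\dots,a$ that $\RG_iX\in\Xcal_B$ for all admissible $X$. The case $i=b+1$ is (L4). Let $i\leq b$. By Proposition~\ref{P:filtration} and Lemma~\ref{L:cech}, it is enough to prove that $K^*\otimes_RX_\pp\in\Xcal_B$, where $\pp\in Z_i$ and $K^*=K^*(\xx_\pp)$.

First we show that $K^*_\pp[i]\in\Xcal_B$. Complete the localization map to a triangle
$$K^*[i]\to K^*_\pp[i]\to X'\xrightarrow{+}.$$
The first term lies in $\Xcal_B$ by the assumption on $B$. The complex $X'$ is bounded and supported in $V(\xx_\pp)\setminus\{\pp\}\subseteq W_{i+1}$. For $\qq\in W_{i+1}$ we have $\qq\not\subseteq\pp$, and so
$$k(\qq)\Lot X'\cong k(\qq)\otimes_RK^*[i+1]\in\D^{\geq-i-1}\subseteq\D^{\geq-\ef(\qq)}.$$
Thus $X'$ is admissible, and $X'\cong\RG_{i+1}X'$ lies in $\Xcal_B$ by induction. Therefore $K^*_\pp[i]\in\Xcal_B$.

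It follows that $Y=\RHom_R(K^*_\pp,B)$ lies in $\D^{\leq-i}$. It is also bounded below, and its cohomology consists of modules over the local perfect ring $C=R_\pp/(\xx_\pp)$. All $C$-modules are filtered by $k(\pp)$, so admissibility of $X$ says that $C\Lot X$ has flat dimension at most $i$ over $C$. Flat $C$-modules being projective, we obtain
$$\RHom_R(X,N)\cong\RHom_C(C\Lot X,N)\in\D^{\leq i}$$
for every $C$-module $N$. Applying this to the finitely many cohomology modules of $Y$ shows that $\RHom_R(K^*\otimes_RX_\pp,B)\cong\RHom_R(X,Y)$ lies in $\D^{\leq0}$.
\end{proof}

\begin{rmk}
The reduction to a single prime along the canonical filtration is the idea of \cite[\S 3]{HLG23}. There, the resulting pieces are handled by two noetherian results: the bound on projective dimension due to Raynaud and Gruson, and the tilting module of \cite{HNS}. Here both are replaced by the triangle involving $X'$, which moves the problem to the next slice.
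\end{rmk}

\subsection{Local cohomology modules}
Next we check that modules of finite flat dimension meet the admissibility condition along perfect slices.

\begin{lemma}\label{L:AB}
Assume that $Z_0$ is perfect or affine, and that $Z_1,\dots,Z_m$ are perfect. Then $\RG_iR$ has cohomology only in degree $i$ for all $i\leq m+1$.

Let $\pp$ belong to a perfect slice $Z_i$ with $i\leq m$, and put $T(\pp)=H^i_\pp(R_\pp)$. Then $T(\pp)\neq0$, and each bounded complex $X$ of flat modules satisfies
\begin{equation}\label{E:AB}
\inf\RG_\pp X_\pp=\inf(k(\pp)\otimes_RX)+i.
\end{equation}
In particular, $k(\pp)\Lot M\in\D^{\geq-i}$ for all $M\in\Fcal$.
\end{lemma}
\begin{proof}
Proposition~\ref{P:filtration}, together with \eqref{E:affine} in the affine case, gives $\sup\RG_iR\leq i$ by induction. The opposite bound is \eqref{E:grade}. Hence $\RG_\pp X_\pp\cong T(\pp)[-i]\otimes_RX$, and $T(\pp)\neq0$ because $k(\pp)\Lot\RG_\pp R_\pp\cong k(\pp)$.

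Let $d=\inf(k(\pp)\otimes_RX)$. Each $R_\pp$-module $N$ supported at the closed point is filtered by $k(\pp)$, so $\inf(N\otimes_RX)\geq d$. This settles the case $d=\infty$. Otherwise, it shows that $H^d(-\otimes_RX)$ is left exact on such modules. As $k(\pp)$ embeds into $T(\pp)$, we get $H^d(T(\pp)\otimes_RX)\neq0$, proving \eqref{E:AB}. The last claim follows from $\inf\RG_\pp M_\pp\geq0$.
\end{proof}

\section{Enveloping tilting classes}\label{s:env}
\subsection{The envelope of the ring}
For $1$-tilting classes, the following is proved in \cite{BLG22}, and the use of endomorphisms fixing the image of $1$ comes from there.

\begin{prop}\label{P:affine}
If $R$ has a $\Tcal$-envelope, then $Z_0$ is affine and the envelope is the epimorphism $R\to Q$.
\end{prop}
\begin{proof}
Let $0\to R\to E\xrightarrow{\pi}A\to0$ be the envelope, and let $e\in E$ be the image of $1$. Both $A$ and $E$ lie in $\Acal$. Let $I=(x_1,\dots,x_r)\in\Gcal_1$. Since $IE=E$, we can write $e=\sum x_je_j$. Choose $g_j\in\End_R(E)$ with $g_j(e)=e_j$. Then $\sum x_jg_j$ fixes $e$, so it is invertible. On the other hand, it acts as zero on $\Tor^R_*(R/I,E)$ and on $\Hom_R(R/I,E)$. These modules thus vanish, and by \S\ref{ss:thomason},
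\begin{equation}\label{E:local}
N\Lot E=0=\Hom_R(N,E)\quad\text{for all modules $N$ supported in }W_1.
\end{equation}

We claim that $\Supp A\subseteq W_1$. Since $W_1$ is Thomason, $Z_0$ is closed under unions of chains. So it suffices to show that $A_\pp=0$ for each maximal element $\pp$ of $Z_0$. The $R_\pp$-modules $A_\pp$ and $E_\pp$ are projective by Lemma~\ref{L:level}. The cokernel of $R/\pp\to k(\pp)$ is supported in $W_1$, so \eqref{E:local} identifies $R/\pp\Lot E$ with the vector space $k(\pp)\otimes_RE$. Choose a linear section $\sigma$ of $k(\pp)\otimes_R\pi$. By Lemma~\ref{L:lift}, there is $h\colon A\to E$ with $k(\pp)\otimes_Rh=\sigma$. The endomorphism $1-h\pi$ fixes $e$ and so is invertible, while $k(\pp)\otimes_R(1-h\pi)$ annihilates the image of $\sigma$. Hence $k(\pp)\otimes_RA=0$, and the free module $A_\pp$ is zero.

Now \eqref{E:local} applies to $N=A$. Evaluation at $e$ is therefore an isomorphism from $Q=\End_R(E)$ to $E$, and $(Q/R)\otimes_RQ=0$. So $R\to Q$ is a ring epimorphism, which also makes $Q$ commutative. By (L3) and (L4) we have $Q\cong L_{W_1}R$. Thus $Q\Lot N\cong L_{W_1}N\in\D^{\geq0}$ for every module $N$, that is, $Q$ is flat. Finally, $k(\pp)\otimes_RQ=0$ for $\pp\in W_1$, and so $\Supp(Q/R)=W_1$.
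\end{proof}

\subsection{Envelopes of cosyzygies}
To reach the higher slices, we turn envelopes of cosyzygies into projective covers over algebras of level $i$.

\begin{lemma}\label{L:minimal}
Let $\Tcal$ be enveloping, and let $N$ be a module over an algebra of level $i>0$. There are $A\in\Acal\cap\Tcal$ and $\xi\in\Ext^i_R(A,N)$ such that:
\begin{enumerate}
\item[(a)] for $A'\in\Acal$, each element of $\Ext_R^i(A',N)$ equals $\xi g$ for some $g\colon A'\to A$,
\item[(b)] each $g\in\End_R(A)$ with $\xi g=\xi$ is invertible.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M$ be an $(i-1)$-st cosyzygy of $N$, so that $\Ext^1_R(-,M)\cong\Ext^i_R(-,N)$. Let $\xi$ be the class of a sequence \eqref{E:special} in which $M\to B$ is an envelope. Then (a) follows from $\Ext_R^1(A',B)=0$. If $\xi g=\xi$, then $g$ extends to an endomorphism of the sequence which is the identity on $M$. Its middle component is invertible, and (b) follows.

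Choose an exact sequence $0\to M\to E\to M'\to0$ with $E$ injective. By Lemma~\ref{L:level}(i), $M'\in\Tcal$. The pushout of $B\leftarrow M\to E$ is an extension of $M'$ by $B$, and it is isomorphic to $E\oplus A$. Hence $A\in\Tcal$.
\end{proof}

\begin{prop}\label{P:perfect}
If $\Tcal$ is enveloping, then $Z_i$ is perfect for every $i>0$.
\end{prop}
\begin{proof}
Let $I\in\Gcal_i$, $Z=V(I)\cap Z_i$, $\pp\in Z$, and $C=(R/I)_\pp$. Given a $C$-module $N$, take $A$ and $\xi$ from Lemma~\ref{L:minimal}. Any $s\in R\setminus\pp$ acts invertibly on $N$, so $s^{-1}\xi=\xi g$ for some $g\in\End_R(A)$ by (a). Then $sg$ is invertible by (b). This shows that $A$ is an $R_\pp$-module, and Lemma~\ref{L:level} gives
\begin{equation}\label{E:P}
R/I\Lot A\cong C\Lot A\cong P[i]
\end{equation}
with $P$ a free $C$-module. By adjunction, $\xi$ corresponds to a $C$-linear map $\rho\colon P\to N$.

We check that $\rho$ is a projective cover. Let $G$ be the module of Lemma~\ref{L:test}(ii) for a generating sequence of $I$. By (a), every morphism $C\Lot G\to N[i]$ in $\D(C)$ factors through $\rho[i]$. Then so does every morphism from its summand $C[i]$, which means that $\rho$ is surjective. Next, let $u\in\End_C(P)$ satisfy $\rho u=\rho$. By \eqref{E:P} and adjunction, $\End_C(P)\cong\Hom_{\D(R)}(A,R/I\Lot A)$. Lemma~\ref{L:lift} shows that $u$ is induced by some $g\in\End_R(A)$. Then $\xi g=\xi$, so $g$ and $u$ are invertible. As $N$ was arbitrary, $C$ is perfect. In particular, all primes in $Z$ are minimal over $I$.

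It remains to show that $Z$ is finite. Take $N=k(\pp)$, so that $P\neq0$, and put $C'=\prod_{\qq\in Z}k(\qq)$. By \eqref{E:P}, the object $(C'\Lot A)[-i]$ is a non-empty direct sum of copies of $C'_\pp$. So $C'_\pp$ is projective over $C'$ by Lemma~\ref{L:level}. As $C'$ is von Neumann regular, the map $C'\to C'_\pp$ is surjective, and hence it splits. Its kernel is then cyclic, and is annihilated by a single $s\in R\setminus\pp$. The kernel contains the factor $k(\qq)$ for each $\qq\in Z\setminus\{\pp\}$, because $\qq\not\subseteq\pp$. Thus $s$ lies in all these $\qq$, and $\pp$ is an isolated point of $Z$. Being discrete and quasi-compact, $Z$ is finite.
\end{proof}

\subsection{The characterization}
\begin{theorem}\label{T:env}
For a tilting class $\Tcal$ over a commutative ring, these conditions are equivalent:
\begin{enumerate}
\item[(i)] $\Tcal$ is enveloping,
\item[(ii)] $Z_0$ is affine and $Z_i$ is perfect for every $i>0$.
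\end{enumerate}
\end{theorem}
\begin{proof}
$(i)\implies(ii)$: See Propositions~\ref{P:affine} and~\ref{P:perfect}.

$(ii)\implies(i)$: The class $\Ccal=\{M\in\Fcal_n\mid\Supp M\subseteq W_1\}$ is closed under extensions and direct limits. Its members are admissible by Lemma~\ref{L:AB}. Theorem~\ref{T:vanishing} with $a=1$ and $b=n$ gives $\Ccal\subseteq\Acal$, and so $\Tcal\subseteq\Ccal^{\perp_1}$.

Let $M$ be a module and choose a sequence \eqref{E:special}. Lemma~\ref{L:test} gives $(Q/R)\otimes_RB=0$. Hence $(Q/R)\otimes_RA=0$, and $A\to Q\otimes_RA$ is surjective. Let $A'$ be its kernel and $B'$ the preimage of $A'$ in $B$. We get exact sequences
$$0\to M\to B'\to A'\to0\qquad\text{and}\qquad0\to B'\to B\to Q\otimes_RA\to0.$$
By Lemma~\ref{L:level}, $Q\otimes_RA$ is projective over $Q$, so it is flat over $R$. Thus $A'\in\Fcal_n$. As $R_\pp=Q_\pp$ outside $W_1$, we have $A'\in\Ccal$. For $I\in\Gcal_1$, the second sequence yields $R/I\Lot B'\cong R/I\Lot B$, whence $B'\in\Tcal$.

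By \S\ref{ss:env}, $M$ has a $\Ccal^{\perp_1}$-envelope. It is a direct summand of the preenvelope $B'$, so it belongs to $\Tcal$ and is a $\Tcal$-envelope.
\end{proof}

\begin{rmk}
For $n=1$, the slice $Z_1$ is perfect exactly when $R/I$ is perfect for all $I\in\Gcal_1$, and we recover the characterization in \cite{BLG22}.
\end{rmk}

\begin{theorem}\label{T:structure}
Let $\Tcal$ be enveloping, and let $R\to Q$ be the envelope of $R$.
\begin{enumerate}
\item[(i)] $\Acal=\{M\in\Fcal\mid Q\otimes_RM\text{ is projective over }Q\}$.
\item[(ii)] $T=Q\oplus\bigoplus_{\pp\in W_1}T(\pp)$ is a tilting module inducing $\Tcal$.
\item[(iii)] For $\pp\in W_1=\Supp(Q/R)$, the value $\ef(\pp)$ is the largest number of primes in a chain in $W_1$ with top $\pp$. In particular, $Q$ determines $\Tcal$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(i)$: Lemma~\ref{L:level} gives the inclusion $\subseteq$. A module $M$ in the right-hand class is admissible: use Lemma~\ref{L:AB} on $W_1$, and flatness of $M_\pp$ on $Z_0$. So $\RG_1M\in\Xcal_B$ for all $B\in\Tcal$ by Theorem~\ref{T:vanishing}. For $M=Q/R$ this says that $Q/R\in\Acal$, and thus $Q\in\Acal$. For general $M$, conclude by the triangle $\RG_1M\to M\to Q\otimes_RM\xrightarrow{+}$.

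$(ii)$: Let $\pp\in Z_i$ with $i>0$. The module $T(\pp)\cong\check C(\xx_\pp)_\pp[i]$ has finite flat dimension and $Q\otimes_RT(\pp)=0$, so it lies in $\Acal$. Let $I\in\Gcal_j$ with $j>0$. Then $R/I\Lot T(\pp)\cong(\RG_i(R/I))_\pp[i]$, which vanishes if $j>i$. If $j\leq i$, then $\RG_j(R/I)\cong R/I$, and Proposition~\ref{P:filtration} gives $\sup\RG_i(R/I)\leq i-j$. Hence $T(\pp)\in\Tcal$ by \eqref{E:class}, and $\Add(T)\subseteq\Acal\cap\Tcal$.

Put $M_i=H^i\RG_iR$, so that $M_1\cong Q/R$ and $M_{n+1}=0$. By Lemma~\ref{L:AB}, the canonical filtration of $R$ consists of exact sequences
\begin{equation}\label{E:cousin}
0\to M_i\to\bigoplus_{\pp\in Z_i}T(\pp)\to M_{i+1}\to0\qquad(i>0).
\end{equation}
Together with $0\to R\to Q\to M_1\to0$, they splice to a finite $\Add(T)$-coresolution of $R$. So $T$ is tilting and $\Tcal\subseteq T^\perp$. Conversely, a module in $T^\perp$ has a resolution by modules from $\Add(T)\subseteq\Tcal$. It lies in $\Tcal$ by dimension shifting, as $\Acal\subseteq\Pcal_n$.

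$(iii)$: The function $\ef$ is strictly increasing on $W_1$ by \S\ref{ss:filtration}. If $\ef(\pp)=i+1\geq2$, then $(M_{i+1})_\pp=T(\pp)\neq0$. By \eqref{E:cousin} there is $\qq\in Z_i$ with $T(\qq)_\pp\neq0$, and this forces $\qq\subseteq\pp$. The claim follows by induction.
\end{proof}

\begin{cor}\label{C:noeth}
Let $R$ be noetherian. Then $\Tcal$ is enveloping if and only if $Z_0$ is affine and $\ef=\height$ on $W_1$. Taking the envelope of $R$ gives a bijection between:
\begin{enumerate}
\item[(i)] enveloping tilting classes,
\item[(ii)] isomorphism classes of injective flat epimorphisms $R\to Q$ such that the rings $R_\pp$ with $\pp\in\Supp(Q/R)$ are Cohen-Macaulay of bounded dimension.
\end{enumerate}
\end{cor}
\begin{proof}
If $\Tcal$ is enveloping and $\pp\in W_1$, then $R_\pp$ has local cohomology only in degree $\ef(\pp)$ by Lemma~\ref{L:AB}. So it is Cohen-Macaulay of dimension $\ef(\pp)$. Conversely, if $\ef=\height$ on $W_1$, then each $Z_i$ with $i>0$ consists of incomparable primes and is perfect. Theorem~\ref{T:env} gives the first claim, and the assignment is injective by Theorem~\ref{T:structure}.

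Given $Q$ as in $(ii)$, let $W=\Supp(Q/R)$. For $\pp\in W$ we have $\pp Q_\pp=Q_\pp\neq0$, so $\height(\pp)>0$. Define $\ef$ to be the height on $W$ and zero elsewhere. The grade of an ideal $I$ is the least depth of $R_\pp$ for $\pp\in V(I)$, so $\ef$ is characteristic. Its tilting class is enveloping, and the envelope of $R$ is $Q$ by \eqref{E:affine}.
\end{proof}

\begin{rmk}
The two conditions in Theorem~\ref{T:env}(ii) are independent. Let $R=k[[x,y]]$ with maximal ideal $\mm$. If $\ef$ is $2$ at $\mm$ and $0$ elsewhere, the positive slices are perfect, but $Z_0$ is not affine because $H^2_\mm(R)\neq0$. If $\ef$ is $1$ on $V(x)$ and $0$ elsewhere, $Z_0$ is affine but $Z_1$ is not perfect. Raising the latter function to $2$ at $\mm$ yields an enveloping $2$-tilting class.
\end{rmk}

\section{Finite type of $\Pcal_n$ over a commutative ring}\label{s:fintype}
Envelopes require all slices but the lowest one to be perfect. We now show that the finite type of $\Pcal_n$ corresponds to perfectness of the slices below the $n$-th.

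\subsection{}
Say that $R$ satisfies $\SP m$ if the total ring of fractions of $R/(\xx)$ is perfect for each regular sequence $\xx$ of length less than $m$. For noetherian rings this is Serre's condition $(S_m)$. Imposed for all $m$, it is part of the definition of the subperfect rings by which Fuchs and Olberding \cite{FO19} generalize Cohen-Macaulay rings.

\begin{lemma}\label{L:SP}
Let $m\geq0$.
\begin{enumerate}
\item[(i)] If $Z_0,\dots,Z_{m-1}$ are perfect, then $R$ satisfies $\SP m$, and $\min(\ef,m)=\min(\height,m)$.
\item[(ii)] If $R$ satisfies $\SP m$, then $\min(\height,m)$ is a characteristic function whose slices $Z_0,\dots,Z_{m-1}$ are perfect.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$: Let $\xx$ be a regular sequence of length $i<m$ with $V(\xx)\subseteq W_i$. Put $\bar R=R/(\xx)$ and $V(\xx)\cap Z_i=\{\pp_1,\dots,\pp_r\}$. By \eqref{E:grade}, $\RG_{i+1}\bar R\cong K(\xx)\otimes_R\RG_{i+1}R$ lies in $\D^{\geq1}$. So $\bar R$ has no non-zero submodule supported in $W_{i+1}$, and $\bar R\to\prod_j\bar R_{\pp_j}$ is injective. The factors have dimension zero, so $y\in R$ is regular on $\bar R$ if and only if $y\notin\bigcup_j\pp_j$. Hence the total ring of fractions of $\bar R$ is the perfect ring $\prod_j\bar R_{\pp_j}$, and $V(\xx,y)\subseteq W_{i+1}$ for each such $y$. Starting from the empty sequence, we obtain $\SP m$ by induction.

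Let $\pp$ be a prime and $t=\min(\ef(\pp),m)$. By the above and prime avoidance, $\pp$ contains a regular sequence of length $t$. If $t>0$, a prime $\qq\subseteq\pp$ minimal over its first $t-1$ terms consists of zero-divisors modulo these terms, so $\ef(\qq)=t-1$. By induction, $\height(\pp)\geq t$. If $\ef(\pp)<m$, then $\ef$ is strictly increasing on $\Spec R_\pp$ by \S\ref{ss:filtration}, and so $\height(\pp)\leq\ef(\pp)$.

$(ii)$: Let $\ef(\pp)$ be the largest $i\leq m$ such that $\pp$ contains a regular sequence of length $i$. For $i\leq m$, the set $W_i$ is the union of the zero sets of such sequences, so $\ef$ is characteristic by \S\ref{ss:class}. Let $\xx$ be regular of length $i<m$. A prime $\pp\in V(\xx)\cap Z_i$ consists of zero-divisors on $R/(\xx)$, and so it comes from the total ring of fractions. Thus there are finitely many such $\pp$, and each $(R/(\xx))_\pp$ is perfect.

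For $I\in\Gcal_i$, the set $V(I)$ is covered by finitely many of these $V(\xx)$. So $V(I)\cap Z_i$ is finite, and $I$ contains a finite product of the ideals $(\xx)$. It follows that $(R/I)_\pp$ is filtered by $k(\pp)$, hence perfect, for each $\pp\in V(I)\cap Z_i$. Finally, $\ef=\min(\height,m)$ by $(i)$.
\end{proof}

\begin{lemma}\label{L:Bass}
Assume that $G\otimes_RF\in\Acal$ for all $G\in\Acal\cap\Pcal_i$ and all Bass modules $F$. Then $Z_i$ is perfect.
\end{lemma}
\begin{proof}
Let $I\in\Gcal_i$ and $Z=V(I)\cap Z_i$, and take $G$ from Lemma~\ref{L:test}(ii). For an $R/I$-algebra $C$ of level $i$, the object $(C\otimes_RF)[i]$ is a summand of $C\Lot(G\otimes_RF)$. So $C\otimes_RF$ is projective by Lemma~\ref{L:level}. By \S\ref{ss:perfect}, the chain $s_1\cdots s_kC$ is stationary for all $s_1,s_2,\ldots\in R$.

For $C=(R/I)_\pp$ with $\pp\in Z$, this is the descending chain condition on principal ideals. So these rings are perfect, and the primes in $Z$ are incomparable. Suppose that $\pp\in Z$ is not isolated. We can then choose recursively $\qq_k\in Z\setminus\{\pp\}$ with $s_1\cdots s_{k-1}\notin\qq_k$, and $s_k\in\qq_k\setminus\pp$. The resulting chain in $C=\prod_{\qq\in Z}k(\qq)$ is strictly decreasing, a contradiction. So $Z$ is discrete and quasi-compact, hence finite.
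\end{proof}

\subsection{Reduction to countably generated resolutions}
Over a noetherian ring, the next statement is classical and needs no further assumption. In our setting submodules of countably generated modules can be large. We combine Kaplansky's closure argument with Theorem~\ref{T:vanishing}, and obtain exactness of the pieces from the canonical filtration.

\begin{prop}\label{P:countable}
Let $R$ satisfy $\SP n$ with $n\geq1$. Then each $M\in\Pcal_n$ is filtered by modules having a resolution of length $n$ by countably generated free modules.
\end{prop}
\begin{proof}
Let $\ef=\min(\height,n)$, so that $Z_0,\dots,Z_{n-1}$ are perfect. Choose a free resolution $(P,d)$ of $M$ in degrees $-n,\dots,0$. The module $M$ is admissible: the condition holds on $Z_n$ because $M\in\Pcal_n$, and elsewhere by Lemma~\ref{L:AB}.

For $b<n$ put $C_b=\prod_{\pp\in Z_b}k(\pp)$. We have $JC_b=C_b$ for all $J\in\Gcal_{b+1}$. Hence Theorem~\ref{T:vanishing} applies with $a=0$ and $B=N[b]$ for any $C_b$-module $N$, and gives $\Ext_R^{>b}(M,N)=0$. In other words, $\pd_{C_b}(C_b\otimes_RP)\leq b$. So there is a $C_b$-linear map $h_b$ of degree $-1$ on $C_b\otimes_RP$ such that
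\begin{equation}\label{E:homotopy}
dh_b+h_bd=1\quad\text{in degrees less than }-b.
\end{equation}

Fix a homogeneous basis of $P$. Call a subset of the basis closed if, along with an element $e$, it contains the finitely many basis elements occurring in $d(e)$ and in $h_b(1\otimes e)$ for $b<n$. Unions of closed subsets are closed, and each basis element lies in a countable closed subset. Thus $P$ is the union of a continuous chain of subcomplexes $P_\alpha$ spanned by closed subsets, with $P_0=0$ and each $X=P_{\alpha+1}/P_\alpha$ countably generated and free in each degree.

The maps $h_b$ and the relation \eqref{E:homotopy} pass to $C_b\otimes_RX$. So $k(\pp)\otimes_RX\in\D^{\geq-b}$ for $\pp\in Z_b$, and $\RG_\pp X_\pp\in\D^{\geq0}$ by \eqref{E:AB}. Moreover, $\RG_nX\cong\RG_nR\otimes_RX\in\D^{\geq0}$ by \eqref{E:grade}. Proposition~\ref{P:filtration} now gives $X\in\D^{\geq0}$, that is, $X$ is a resolution of $H^0X$. The modules $H^0P_\alpha$ therefore form the required filtration.
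\end{proof}

\begin{theorem}\label{T:fintype}
For a commutative ring $R$ and $n\geq0$, these conditions are equivalent:
\begin{enumerate}
\item[(i)] $\Pcal_n$ is of finite type,
\item[(ii)] $R$ satisfies $\SP n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $(\Acal,\Tcal)$ be the $n$-tilting cotorsion pair with $\Tcal=(\Pcal_n^f)^\perp$.

$(i)\implies(ii)$: If $G\in\Pcal_i$ with $i<n$ and $F$ is a Bass module, then $G\otimes_RF\in\Pcal_n=\Acal$. Apply Lemmas~\ref{L:Bass} and~\ref{L:SP}.

$(ii)\implies(i)$: We use induction on $n$ for all rings at once, the case $n=0$ being clear. By Proposition~\ref{P:countable}, it suffices to show that $M\in\Acal$ if $M$ has a resolution $P$ of length $n$ by countably generated free modules. As in the noetherian case \cite{HLG24}, we localize at a countable multiplicative set.

The total ring of fractions $Q$ of $R$ is the product of finitely many perfect rings $R_\pp$ with $\height(\pp)=0$. By Lemma~\ref{L:AB} for the function $\min(\height,n)$, the module $Q\otimes_RM$ is flat, and so projective, over $Q$. A splitting of its resolution $Q\otimes_RP$ involves only countably many denominators. Thus there is a countable multiplicative set $\Sigma=\{s_1,s_2,\dots\}$ of regular elements such that $R'\otimes_RM$ is projective over $R'=\Sigma^{-1}R\subseteq Q$. The submodules $(s_1\cdots s_k)^{-1}R$ of $R'$ filter $U=R'/R$ by the modules $R/(s_k)$. Hence $U$, $R'$, and $R'\otimes_RM$ all lie in $\Acal$.

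Let $\Omega$ be the kernel of $P^0\to M$. Each $s\in\Sigma$ is regular on $\Omega$. So $U\Lot\Omega\cong U\otimes_R\Omega$, this module is filtered by the $\Omega/s\Omega$, and $\pd_{R/(s)}\Omega/s\Omega\leq n-1$. The ring $R/(s)$ satisfies $\SP{n-1}$, and its modules from $\Pcal^f_{n-1}$ belong to $\Pcal_n^f$ over $R$. By induction $\Omega/s\Omega\in\Acal$, and so $U\otimes_R\Omega\in\Acal$. The triangles
\begin{gather*}
(U\otimes_RP^0)[-1]\to(U\Lot M)[-1]\to U\otimes_R\Omega\xrightarrow{+},\\
(U\Lot M)[-1]\to M\to R'\otimes_RM\xrightarrow{+}
\end{gather*}
show that $M\in\Xcal_B$ for all $B\in\Tcal$, that is, $M\in\Acal$.
\end{proof}

\begin{rmk}
For noetherian rings, Theorem~\ref{T:fintype} is due to \cite{HLG24}. For $n=1$ it says that $\Pcal_1$ is of finite type exactly when the total ring of fractions is perfect, without the a priori hypotheses on that ring made in the criterion \cite[Theorem 7.2]{BH09}. As a non-noetherian example with $n>1$, the class $\Pcal_2$ is of finite type over every Krull domain, since $R/(x)$ has an artinian total ring of fractions for $x\neq0$.
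\end{rmk}

\section{Tilting cotorsion pairs with covers}\label{s:cover}
The question dual to that of \S\ref{s:env} can now be answered quickly. Angeleri H\"ugel, \v{S}aroch, and Trlifaj \cite{AHST18} proved that the left class of a tilting cotorsion pair over any ring is covering if and only if it is closed under direct limits. For commutative rings we determine when this happens.

\begin{theorem}\label{T:cover}
For a tilting cotorsion pair $(\Acal,\Tcal)$ over a commutative ring $R$, these conditions are equivalent:
\begin{enumerate}
\item[(i)] $\Acal$ is covering,
\item[(ii)] all slices $Z_i$ are perfect,
\item[(iii)] $R$ satisfies $\SP m$ for all $m$, and $\ef=\height$,
\item[(iv)] $\Acal=\Fcal$.
\end{enumerate}
Such a pair exists if and only if $R$ has finite Krull dimension and satisfies $\SP m$ for all $m$. It is then unique, and is induced by $\bigoplus_{\pp\in\Spec R}H^{\height(\pp)}_\pp(R_\pp)$.
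\end{theorem}
\begin{proof}
$(i)\implies(ii)$: The class $\Acal$ is closed under direct limits, so Lemma~\ref{L:Bass} applies to every $i$.

$(ii)\iff(iii)$: Use Lemma~\ref{L:SP} for all $m>n$.

$(ii)\implies(iv)$: Modules in $\Fcal$ are admissible by Lemma~\ref{L:AB}. They lie in $\Acal$ by Theorem~\ref{T:vanishing} with $a=0$ and $b=n$.

$(iv)\implies(i)$: As $\Acal\subseteq\Pcal_n$, we get $\Acal=\Fcal_n$, which is closed under direct limits.

Existence and uniqueness follow from $(iii)$ and Lemma~\ref{L:SP}(ii). By the proof of Lemma~\ref{L:SP}(i), the total ring of fractions of $R$ is $Q=\prod_{\pp\in Z_0}R_\pp$, so $Z_0$ is affine. Theorems~\ref{T:env} and~\ref{T:structure} then give the tilting module.
\end{proof}

\begin{rmk}
For $n=0$ this is the commutative case of Bass' theorem on projective covers \cite{B60}, and the case $n=1$ is due to Bazzoni and Le Gros \cite{BLG21}. Over a noetherian ring, the pair in Theorem~\ref{T:cover} is the one studied in \cite{HLG23}.
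\end{rmk}

\begin{thebibliography}{AHP\v{S}T14}
\bibitem[AHP\v{S}T14]{AHPST14} L.~Angeleri H\"ugel, D.~Posp\'i\v{s}il, J.~\v{S}\v{t}ov\'i\v{c}ek, and J.~Trlifaj, \emph{Tilting, cotilting, and spectra of commutative noetherian rings}, Trans. Amer. Math. Soc. \textbf{366} (2014).
\bibitem[AH\v{S}T18]{AHST18} L.~Angeleri H\"ugel, J.~\v{S}aroch, and J.~Trlifaj, \emph{Approximations and Mittag-Leffler conditions: the applications}, Israel J. Math. \textbf{226} (2018).
\bibitem[BF11]{BF11} P.~Balmer and G.~Favi, \emph{Generalized tensor idempotents and the telescope conjecture}, Proc. Lond. Math. Soc. \textbf{102} (2011).
\bibitem[Bas60]{B60} H.~Bass, \emph{Finitistic dimension and a homological generalization of semi-primary rings}, Trans. Amer. Math. Soc. \textbf{95} (1960).
\bibitem[Baz10]{Baz10} S.~Bazzoni, \emph{Divisible envelopes, $\mathcal P_1$-covers and weak-injective modules}, J. Algebra Appl. \textbf{9} (2010).
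\bibitem[BH09]{BH09} S.~Bazzoni and D.~Herbera, \emph{Cotorsion pairs generated by modules of bounded projective dimension}, Israel J. Math. \textbf{174} (2009).
\bibitem[BLG21]{BLG21} S.~Bazzoni and G.~Le Gros, \emph{Covering classes and $1$-tilting cotorsion pairs over commutative rings}, Forum Math. \textbf{33} (2021).
\bibitem[BLG22]{BLG22} S.~Bazzoni and G.~Le Gros, \emph{A characterisation of enveloping $1$-tilting classes over commutative rings}, J. Pure Appl. Algebra \textbf{226} (2022).
\bibitem[DG02]{DG02} W.~G. Dwyer and J.~P.~C. Greenlees, \emph{Complete modules and torsion modules}, Amer. J. Math. \textbf{124} (2002).
\bibitem[EH11]{EH11} E.~E. Enochs and Z.~Huang, \emph{Canonical filtrations of Gorenstein injective modules}, Proc. Amer. Math. Soc. \textbf{139} (2011).
\bibitem[FO19]{FO19} L.~Fuchs and B.~Olberding, \emph{Denoetherianizing Cohen-Macaulay rings}, Pacific J. Math. \textbf{303} (2019).
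\bibitem[GT12]{GT12} R.~G\"obel and J.~Trlifaj, \emph{Approximations and endomorphism algebras of modules}, second edition, de Gruyter, 2012.
\bibitem[HLGa]{HLG23} M.~Hrbek and G.~Le Gros, \emph{Restricted injective dimensions over Cohen-Macaulay rings}, arXiv:2305.18884.
\bibitem[HLGb]{HLG24} M.~Hrbek and G.~Le Gros, \emph{The finite type of modules of bounded projective dimension and Serre's conditions}, arXiv:2311.14346.
\bibitem[HN\v{S}]{HNS} M.~Hrbek, T.~Nakamura, and J.~\v{S}\v{t}ov\'i\v{c}ek, \emph{Tilting complexes and codimension functions over commutative noetherian rings}, arXiv:2207.01309.
\bibitem[H\v{S}20]{HS20} M.~Hrbek and J.~\v{S}\v{t}ov\'i\v{c}ek, \emph{Tilting classes over commutative rings}, Forum Math. \textbf{32} (2020).
\bibitem[Xu96]{Xu96} J.~Xu, \emph{Flat covers of modules}, Lecture Notes in Mathematics, vol.~1634, Springer, 1996.
\end{thebibliography}
\end{document}
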